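\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,array}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{computation}[subsection]{Computation}
\theoremstyle{definition}
\newtheorem{de}[subsection]{}
\newtheorem{sde}[equation]{}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\type}[1]{$\mathrm{#1}$}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}

\title[Extremal contractions of type (IIA)]
{Threefold extremal contractions of type \type{(IIA)}\\
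with a normal hyperplane section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,C)$ be a non-flipping extremal curve germ with irreducible central curve
and a point of type \type{(IIA)}, whose general hyperplane section $H\supset C$
is normal. Mori and Prokhorov listed four dual graphs for $(H,C)$. We give a
short proof of the classification, using intersection numbers on one weighted
blowup of $H$. The proof shows that two graphs are missing from their list, and
we realize both by explicit equations.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{extremal curve germ} consists of a terminal threefold $X$, taken as an
analytic germ along a compact reduced curve $C$, and a proper morphism
$f\colon (X,C)\to (Z,o)$ with $f_*\OOO_X=\OOO_Z$, $f^{-1}(o)_{\red}=C$ and
$-K_X$ relatively ample. If $Z$ is a surface, $f$ is a \emph{$\QQ$-conic
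bundle}. Otherwise $f$ is birational. It is then called \emph{divisorial} if it
contracts a surface and \emph{flipping} if it does not. Below, $C$ is always
irreducible.

The singular points of such germs were sorted into types in \cite{Mori} and
\cite{MP08}. Type \type{(IIA)} is recalled in \ref{form}, and type \type{(III)}
means a Gorenstein singular point. Germs with a point of type \type{(IIA)} are
described through a general member $H$ of $|\OOO_X|_C$, the system of principal
divisors containing $C$. Koll\'ar and Mori treated the flipping ones
\cite[Ch.~7]{KM}. Mori and Prokhorov treated the others, in \cite{MP16} for
normal $H$ and in \cite{MP17} for non-normal $H$.

This paper gives a new proof of the main theorem of \cite{MP16}. That theorem
says that \eqref{G1}--\eqref{G4} below are the only dual graphs. \emph{As stated
it is false}, because two more graphs occur. We prove the following corrected
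form, which retains all its other assertions. The graphs are those of the
minimal resolution. The vertex $\bullet$ is the proper transform of $C$, a
$(-1)$-curve. A vertex $\circ$ marked $b$ is an exceptional $(-b)$-curve, and
the mark $2$ is omitted.

\begin{theorem}\label{main}
Let $f\colon(X,C)\to(Z,o)$ be a non-flipping extremal curve germ with a point
$P$ of type \type{(IIA)}, such that a general $H\in|\OOO_X|_C$ is normal. Then
the singularities of $H$ are rational, and one of the following six cases holds.
Each of them occurs.

\smallskip\noindent
The map $f$ is divisorial, $(f(H),o)$ is of type \type{A_1}, and the graph is
one of
\begin{equation}\label{G1}
\vcenter{\xymatrix@R=6pt@C=16pt{
&&&&\circ\ar@{-}[d]\\
\circ\ar@{-}[r]&\circ\ar@{-}[r]&\bullet\ar@{-}[r]&\underset4\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\underset4\circ}}
\end{equation}
\begin{equation}\label{G2}
\vcenter{\xymatrix@R=6pt@C=16pt{
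&&&\overset3\circ\ar@{-}[d]\\
\circ\ar@{-}[r]&\bullet\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\underset4\circ}}
\end{equation}
The map $f$ is divisorial, $(f(H),o)$ is of type \type{D_5}, and the graph is
\begin{equation}\label{G3}
\vcenter{\xymatrix@R=6pt@C=16pt{
&&\circ\ar@{-}[d]&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\underset4\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\circ\\
&&&\circ\ar@{-}[u]}}
\end{equation}
The map $f$ is a $\QQ$-conic bundle, and the graph is
\begin{equation}\label{G4}
\vcenter{\xymatrix@R=6pt@C=16pt{
&&\circ\ar@{-}[d]&&\circ\ar@{-}[d]&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\underset3\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ}}
\end{equation}
The map $f$ is divisorial, $(f(H),o)$ is of type \type{D_6}, and the graph is
\begin{equation}\label{G5}
\vcenter{\xymatrix@R=6pt@C=16pt{
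&&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\underset4\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\circ\\
&&\circ\ar@{-}[r]&\circ\ar@{-}[u]\ar@{-}[r]&\circ}}
\end{equation}
The map $f$ is a $\QQ$-conic bundle, and the graph is
\begin{equation}\label{G6}
\vcenter{\xymatrix@R=6pt@C=16pt{
&&\circ\ar@{-}[d]&&\circ\ar@{-}[d]&&\circ\ar@{-}[d]\\
\bullet\ar@{-}[r]&\circ\ar@{-}[r]&\circ\ar@{-}[r]&\underset3\circ\ar@{-}[r]
&\circ\ar@{-}[r]&\underset3\circ\ar@{-}[r]&\circ\ar@{-}[r]&\circ}}
\end{equation}
In cases \eqref{G1} and \eqref{G2}, $X$ has at most one singular point besides
$P$, and it is of type \type{(III)}. In the other cases $X\setminus\{P\}$ is
smooth.
\end{theorem}

Theorem \ref{tech} says exactly when the two new graphs appear. In particular,
the list of \cite{MP16} is correct if the invariant $\ell(P)$ of \ref{form} is
not $5$, or if the equation of $X$ at $P$ contains $y_4^3$. The omission arises
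in \cite[8.3.2, 9.3]{MP16}. There a general coefficient in the equation of $H$
is relied on to separate the roots of a quadratic polynomial. In the notation of
that paper, the discriminant vanishes for every value of this coefficient if
$a=\delta=0$ and $\epsilon^2=4c$. The \type{D_6} case of Example \ref{exD} can
be checked by hand, independently of our proof.

The proof in \cite{MP16} runs through the splitting types of the graded pieces
of several ideals supported on $C$, and uses the flipping criteria of \cite{KM}.
We need neither. After one weighted blowup of $P$, the surface $H$ has Du Val
singularities and $C$ has self-intersection $-1/n$ for an integer $n$. Two
inequalities then determine $n$ (see \ref{table}), and $n$ determines most of
the graph. We do not reprove the criterion for normality of $H$ in
\cite[\S2]{MP16}.

Several ingredients are borrowed. The weighted blowup, with its \type{A_2} point
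and its Du Val singularities, is that of \cite[\S9]{MP16}; compare
\cite[7.7]{KM}. Lemma \ref{two} is a form of \cite[3.1.1]{MP16}, with a
different proof for conic bundles. Lemma \ref{morrison} is due to Morrison
\cite{Morrison}. Principal divisors on a resolution are used to test the
generality of $H$ in \cite[\S3]{MP17}. Our examples adapt constructions from
\cite{MP16} and \cite{MP17}. No result of these two papers is assumed.

Theorem \ref{main} follows from Theorem \ref{tech} and the examples. The
argument divides according to a coefficient $e$ of the equation of $X$:
\begin{center}
\begin{tabular}{c|c|c}
&classification&existence\\ \hline
$e\ne0$&\ref{e1}&\ref{exA}\\
$e=0$&\ref{e0}--\ref{finish}&\ref{exD}, \ref{exC}
\end{tabular}
\end{center}

\section{Notation and the technical theorem}

\begin{de}{\bf Set-up.}\label{setup}
Let $f\colon(X,C)\to(Z,o)$ and $P$ be as in Theorem \ref{main}. We use the
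following known facts.

\begin{sde}\label{basic}
We have $C\simeq\PP^1$, and a line bundle on $X$ of degree $0$ on $C$ is
trivial. If $f$ is birational, then $R^1f_*\omega_X=0$. The point $P$ is the
only non-Gorenstein point, and $-K_X\cdot C=1/4$. See
\cite[\S\S1--2, 6.7, 7.3, 9.4]{Mori} and \cite[\S2, 8.6, 9.1, 10.7]{MP08}.
\end{sde}

\begin{sde}\label{base}
If $f$ is a $\QQ$-conic bundle, then $Z$ is smooth \cite[Th.~1.2]{MP08}. If $f$
is divisorial, with exceptional divisor $E$, then $E$ is $\QQ$-Cartier and $Z$
is terminal \cite[Th.~3.1]{MP11}. In that case $Z$ is smooth or cDV. Indeed,
near each point the $\QQ$-Cartier Weil divisor $K_X-E=f^*K_Z$ is equivalent to a
multiple of $K_X$ \cite[\S5]{Kawamata}. As its degree on $C$ is $0$, it is
Cartier and trivial by \ref{basic}. So $K_Z\sim0$.
\end{sde}
\end{de}

\begin{de}{\bf The point $P$.}\label{form}
By \cite[A.3]{Mori}, $P$ is a \type{cAx/4} point and
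\[
(X,P)=\{\alpha=0\}/\muu_4\subset W:=\CC^4_{y_1,\dots,y_4}/\muu_4(1,1,3,2),
\qquad C=\{y_1\text{-axis}\}/\muu_4 .
\]
Here $\alpha\in(y_2,y_3,y_4)$ is semi-invariant of weight $2$, has no linear
term, and contains $y_2^2$ and $y_3^2$. The least $\ell$ such that $\alpha$
contains some $y_1^\ell y_j$ with $j\ge2$ is denoted by $\ell(P)$.

Give $y_1,\dots,y_4$ the integer weights $1,1,3,2$, and write $g_m$ for the part
of weight $m$ of a power series $g$. Then
$\alpha=\alpha_2+\alpha_6+\alpha_{10}+\cdots$. After scaling the coordinates and
adding a multiple of $y_1y_4$ to $y_3$, we have
\begin{align*}
\alpha_2&=y_2(y_2+ey_1),\\
\gamma:=\alpha_6|_{y_2=0}&=y_3^2+c_1y_1^3y_3+c_2y_4^3+c_3y_1^2y_4^2+c_4y_1^4y_4 .
\end{align*}
The discriminant with respect to $y_3$ shows that $\gamma$ has a multiple factor
only if $\gamma=y_3^2$.

The surface $D:=\{y_1=0\}/\muu_4$ is a divisor on the germ $X$ meeting $C$ only
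at $P$, and $D\cdot C=1/4$. The divisor $K_X+D$ is Cartier of degree $0$, so
$D\in|-K_X|$.
\end{de}

\begin{de}{\bf The surface $H$.}\label{H}
Let $\mm$ be the maximal ideal of $(Z,o)$. Its elements are the functions on $X$
that vanish on $C$. Near $P$ we write $g\in\mm$ as an invariant series
$g_4+g_8+\cdots$, where
\[
g_4=\theta(g)\,y_4^2+\nu(g)\,y_2y_3+\lambda(g)\,y_1y_3+\eta(g)\,y_1^2y_4
+y_2\cdot(\text{a form in }y_1,y_2,y_4).
\]
Adding a multiple of $\alpha$ does not change these four coefficients, so they
are linear forms on $\mm/\mm^2$.

Let $H=\{\beta=0\}$ with $\beta\in\mm$ general, and abbreviate
$\theta=\theta(\beta)$, and so on. By generality, each of the forms $\theta$,
$\nu$, $\lambda$, $\eta$, $\lambda-e\nu$ that vanishes at $\beta$ vanishes on
all of $\mm$.

Put $H_Z=f(H)$. By \ref{base}, the normal surface $H$ is either birational over
the smooth or Du Val germ $H_Z$, or fibered in rational curves over the smooth
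curve $H_Z$. In both cases $R^1\OOO$ vanishes for the map from a resolution of
$H$ to $H_Z$. Hence $H$ has rational singularities, and so has every normal
surface that is proper and birational over $H$.
\end{de}

\begin{theorem}\label{tech}
In the above notation $(\lambda,\eta)\neq(0,0)$, and the case of Theorem
\ref{main} that holds is given by the table
\begin{center}
\upshape
\begin{tabular}{l|c|c}
&$\lambda\neq0$&$\lambda=0$, $\eta\neq0$\\ \hline
$e\neq0$&\eqref{G1}&\eqref{G2}\\
$e=0$, $\gamma\neq y_3^2$&\eqref{G3}&\eqref{G4}\\
$e=0$, $\gamma=y_3^2$&\eqref{G5}&\eqref{G6}
\end{tabular}
\end{center}
In the last row $\ell(P)=5$. The surface $H$, and hence $X$, has at most one
singular point on $C\setminus\{P\}$, and none if $e=0$.
\end{theorem}

\section{Preliminary results}

\begin{lemma}\label{two}
The forms $\theta$ and $\nu$ on $\mm$ are linearly independent. In particular,
$\theta(\beta)\nu(\beta)\neq0$.
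\end{lemma}

\begin{proof}
For $g\in\mm$, the series $g|_{y_1=0}$ starts with the quadratic form
$\theta(g)y_4^2+\nu(g)y_2y_3$. If $f$ is birational, then
$R^1f_*\OOO_X(-D)=R^1f_*\omega_X=0$. So the functions $y_4^2$ and $y_2y_3$ on
$D$ extend to $X$, and we are done.

If $f$ is a $\QQ$-conic bundle, then $D\to Z$ is finite of degree $2$. So for
any coordinates $u,v$ on $Z$, the restrictions of $\alpha,u,v$ to
$\{y_1=0\}=\CC^3$ have intersection multiplicity $4\cdot2=8$. Each has order at
least $2$. If $\theta$ and $\nu$ were dependent, we could choose $u$ with
$\theta(u)=\nu(u)=0$. Its restriction would have order at least $3$, and the
multiplicity would be at least $12$.
\end{proof}

From now on a hat denotes the minimal resolution of a surface with Du Val
singularities, or a proper transform on it.

\begin{lemma}[\cite{Morrison}]\label{morrison}
Let $\Gamma$ be an irreducible compact curve on a surface with Du Val
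singularities, with $K\cdot\Gamma<0$ and $\Gamma^2<0$. Then $\hat\Gamma$ is a
$(-1)$-curve. There is at most one singular point on $\Gamma$. It is of type
$\mathrm A_{n-1}$, and $\hat\Gamma$ meets an end of its chain transversally.
Thus $n\Gamma$ is Cartier and $\Gamma^2=-1/n$, where $n=1$ if there is no
singular point.
\end{lemma}

\begin{proof}
We have $K\cdot\hat\Gamma<0$, and $\hat\Gamma$ forms a negative definite
configuration with the exceptional $(-2)$-curves. So $\hat\Gamma$ is a
$(-1)$-curve, and its intersection number with the sum of the $(-2)$-curves is
at most $1$. Contract it and repeat.
\end{proof}

\begin{sde}\label{corr}
We also use a standard formula. The proper transform of a smooth curve through
an $\mathrm A_{m-1}$ point meets exactly one curve of the chain, transversally.
Suppose that for two such curves $\Gamma,\Gamma'$, possibly equal, these are the
$i$-th and the $j$-th curve, with $i\le j$. Then the point contributes
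$i(m-j)/m$ to $\Gamma\cdot\Gamma'-\hat\Gamma\cdot\hat\Gamma'$.
\end{sde}

\begin{construction}\label{blowup}
This construction and Lemma \ref{local} are local at $P$. Of $\beta$ they use
only that $\theta\nu\neq0$.

Blow up $W$ with weights $\frac14(1,1,3,2)$. The exceptional divisor
$\Pi=\PP(1,1,3,2)$ has discrepancy $3/4$, and $\OOO_\Pi(\Pi)=\OOO(-4)$. Put
$O=(1:0:0:0)$ and $Q=(0:0:1:0)$. Let $\Phi\colon\tilde H\to H$ be the induced
map. In the orbifold chart $y_i=1$, with $s$ the equation of $\Pi$, the surface
$\tilde H$ is given by
\begin{equation}\label{eqs}
\alpha_2+s\alpha_6+s^2\alpha_{10}+\cdots=0,\qquad \beta_4+s\beta_8+\cdots=0,
\end{equation}
because $\alpha_2$ and $\beta_4$ are coprime. The curve
\[
\Xi:=\Pi|_{\tilde H}=\{y_2(y_2+ey_1)=\beta_4=0\}
\]
misses $(0:0:0:1)$. So along $\Xi\setminus\{Q\}$ the surface $\tilde H$ is a
complete intersection in a smooth fourfold, and $\Xi$ is Cartier. The proper
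transform $\tilde C$ meets $\Xi$ only at $O$. By adjunction,
\begin{equation}\label{K}
K_{\tilde H}=\Phi^*K_H-\tfrac34\,\Xi,\qquad \Xi\cdot\tilde C=1,\qquad
K_{\tilde H}\cdot\tilde C=-\tfrac14-\tfrac34=-1 .
\end{equation}

The curve $\Xi$ lies in the planes $\{y_2=cy_1\}\simeq\PP(1,3,2)$ with
$c\in\{0,-e\}$. On such a plane $\beta_4$ becomes
\[
\theta y_4^2+(\lambda+c\nu)y_1y_3+y_1^2(*\,y_4+*\,y_1^2),
\]
and for $c=0$ this is $\theta y_4^2+\lambda y_1y_3+\eta y_1^2y_4$. If
$\lambda+c\nu\neq0$, it defines an irreducible curve of degree $2/3$, which we
call a \emph{conic}. Otherwise it defines two, possibly equal, \emph{lines}
$y_4=*\,y_1^2$ of degree $1/3$. Since $\nu\ne0$, at most one plane contains
lines. For a component $\Xi_i$ of $\Xi$, put $q_i=2$ if it is a conic and
$q_i=1$ if it is a line. Then
\begin{equation}\label{deg}
\Xi\cdot\Xi_i=-\tfrac43\,q_i,\qquad K_{\tilde H}\cdot\Xi_i=q_i .
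\end{equation}
\end{construction}

\begin{lemma}\label{local}
\begin{enumerate}
\item The point $Q\in\tilde H$ is of type \type{A_2}. The $\Xi_i$ are smooth
rational curves through $Q$, and are disjoint elsewhere.
\item For $i\ne j$ we have $\Xi_i\cdot\Xi_j=2/3$ if $q_i=q_j$, and
$\Xi_i\cdot\Xi_j=1/3$ otherwise. The curves $\hat\Xi_i$ are disjoint. The conics
meet one of the two curves over $Q$, and the lines meet the other.
\item If $\Xi$ is reduced, then $\tilde H$ is smooth along
$\Xi\setminus\{Q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the chart $y_3=1$, the equations \eqref{eqs} have linear parts $s$ and
$\nu y_2+\lambda y_1$. Hence $(\tilde H,Q)=\CC^2_{y_1,y_4}/\muu_3(1,2)$. On this
$\CC^2$ a line is $y_4=*\,y_1^2$, and a conic is
$y_1=-\theta y_4^2/(\lambda+c\nu)+\cdots$. These curves are smooth. Two lines,
or two conics, meet with multiplicity $2$, while a line and a conic are
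transversal. In the chart $y_1=1$ the components are disjoint affine lines.
This proves (i) and, by \ref{corr}, also (ii). For (iii), a surface is smooth
along a smooth Cartier divisor.
\end{proof}

\begin{de}{\bf The integers $n$, $d$, $q$, $r$.}\label{numbers}
The surface $\tilde H$ is Cohen--Macaulay, and normal away from $\Xi$. By Lemma
\ref{local}(i) it is smooth at the general point of each $\Xi_i$. So it is
normal. Its singularities are Gorenstein, and rational by \ref{H}, hence Du Val.
By \eqref{deg},
\[
\hat\Xi_i^2=-4\ \text{ for a conic},\qquad \hat\Xi_i^2=-3\ \text{ for a line}.
\]
In particular $\hat H$ is the minimal resolution of $H$.

The fiber of $\tilde H\to H_Z$ over $o$ is $\tilde C\cup\Xi$. Its intersection
form is negative semidefinite, and $\tilde C^2<0$. So Lemma \ref{morrison}
applies to $\tilde C$, and we write $\tilde C^2=-1/n$.

Exactly one component of $\Xi$ passes through $O$. Call it $\Xi_1$, let $d$ be
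its multiplicity in $\Xi$, and put $q=q_1$. Then $\tilde C\cdot\Xi_1=1/d$. Since
$n\tilde C$ is Cartier,
\[
r:=n\tilde C\cdot\Xi_1=n/d\quad\text{is an integer.}
\]
\end{de}

\begin{lemma}\label{ineq}
We have $q\le r\le-d\,\Xi_1^2$. If $r=q$, then $f$ is birational,
$\Xi=d\,\Xi_1$ and $K_{\tilde H}\sim n\tilde C$.
\end{lemma}

\begin{proof}
The upper bound is the inequality $0\ge(\Xi_1+r\tilde C)^2=\Xi_1^2+r/d$.

Suppose that $r\le q$. The divisor $K_{\tilde H}-n\tilde C$ has degree $0$ on
$\tilde C$, degree $q-r$ on $\Xi_1$, and degree $q_i>0$ on any other $\Xi_i$. So
it is nef on the fiber. In the conic bundle case its degree on the whole fiber
is $-2$, so $f$ is birational. As $H_Z$ is smooth or Du Val, $K_{\tilde H}\sim N$
for an effective exceptional divisor $N$. By the negativity lemma
$N\le n\tilde C$, and then $N\cdot\tilde C=-1$ gives $N=n\tilde C$. So all the
degrees above vanish, which means that $r=q$ and $\Xi_1$ is the only component.
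\end{proof}

\begin{de}{\bf The value of $n$.}\label{table}
By \eqref{deg} we have $-d\,\Xi_1^2=\frac43q+(\Xi-d\,\Xi_1)\cdot\Xi_1$, and
Lemma \ref{local}(ii) evaluates the last term. By Lemma \ref{ineq},
$r\ge q+1$ whenever $\Xi\neq d\,\Xi_1$. The two bounds leave at most one value
of $r$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|cc|l|c|c}
&&$q$&$d$&$\Xi-d\,\Xi_1$&bounds&$n$\\ \hline
$e\ne0$&$\lambda\ne0$&2&1&a conic or two lines&$3\le r\le10/3$&3\\
&$\lambda=0\ne\eta$&1&1&a line and a conic&$2\le r\le7/3$&2\\
&$\lambda=\eta=0$&1&2&a conic&$2\le r\le5/3$&none\\ \hline
$e=0$&$\lambda\ne0$&2&2&$0$&$2\le r\le8/3$&4\\
&$\lambda=0\ne\eta$&1&2&twice a line&$2\le r\le8/3$&4\\
&$\lambda=\eta=0$&1&4&$0$&$1\le r\le4/3$&4
\end{tabular}
\end{center}
\end{de}

\begin{de}{\bf Other functions.}\label{G}
Let $g\in\mm$ be nonzero on $H$. Then $\dv_{\tilde H}(g)=\Xi+G$, where $G\ge0$
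is cut out near $\Xi$ by $g_4+sg_8+\cdots$. So $G$ meets $\Xi$ exactly in the
zeros of $g_4$.
\end{de}

\begin{lemma}\label{vanish}
If $r>\frac43q$, then $g_4$ vanishes on $\Xi_1$ for every $g\in\mm$.
\end{lemma}

\begin{proof}
Otherwise $\Xi_1\not\subset G$. From $G\cdot\tilde C=-1$ and $\tilde C^2=-1/n$
we get $G\ge n\tilde C$. Hence
$\frac43q=G\cdot\Xi_1\ge n\tilde C\cdot\Xi_1=r$. (The generality of $H$ is not
used here.)
\end{proof}

\section{Case $e\neq0$}

\begin{de}\label{e1}
By \ref{table}, either $\lambda\ne0$ and $n=3$, or $\lambda=0\ne\eta$ and $n=2$.

We claim that $\lambda-e\nu\ne0$, so that the plane $y_2=-ey_1$ contains a
conic. This is clear if $\lambda=0$. If $\lambda\neq0$, use Lemma \ref{two} to
choose $g$ with $\theta(g)=0$ and $\nu(g)=1$. Since $r=3>8/3$, Lemma
\ref{vanish} shows that $g_4|_{y_2=0}$ is a multiple of the equation of the
conic $\Xi_1$. It has no term $y_4^2$, so it is zero. Thus
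$\lambda(g)-e\nu(g)=-e\neq0$, and the claim follows from the generality of
$\beta$.

So $\Xi$ is reduced. It consists of two conics if $\lambda\ne0$, and of two
lines and a conic if $\lambda=0$. By Lemma \ref{local}(iii), $\tilde H$ is
smooth along $\Xi\setminus\{Q\}$. Therefore the $\mathrm A_{n-1}$ point of
$\tilde C$ is a point of $C\setminus\{P\}$, and it is the only singular point of
$H$ there. The curve $\hat C$ meets $\hat\Xi_1$ transversally. Lemmas
\ref{morrison} and \ref{local}(ii) now give the graph \eqref{G1} if
$\lambda\ne0$, and \eqref{G2} if $\lambda=0$.

Both graphs blow down to a single $(-2)$-curve. So $f$ is birational, hence
divisorial, and $H_Z$ is of type \type{A_1}. This proves Theorem \ref{tech} for
$e\neq0$.
\end{de}

\begin{de}{\bf Conventions for the examples.}\label{conv}
We write $\PP=\PP(1,1,3,2,4)$, with coordinates $x_1,x_2,x_3,x_4,w$. Every
$\alpha$ below is semi-quasihomogeneous with an isolated singularity, so it
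defines a terminal \type{cAx/4} point \cite[6.1]{Reid}. To see that a general
$H$ is normal, it suffices to find $g\in\mm$ with $dg\ne0$ at a general point of
$C$. Indeed, $H$ is Cohen--Macaulay, and smooth off $C$ by Bertini's theorem.
\end{de}

\begin{proposition}\label{exA}
Each of the cases \eqref{G1} and \eqref{G2} occurs, both with and without a
point of type \type{(III)}.
\end{proposition}

\begin{proof}
Let $X\subset\PP\times\CC_v$ be the germ along $C=\{x_2=x_3=x_4=v=0\}$ of
\[
vw=\phi,\qquad x_3^2+x_4^3+wx_2(x_2+x_1)+v^jx_1^6=0,\qquad j\in\{1,2\},
\]
where $\phi=x_4^2+x_3(x_2-x_1)$ in the first case and
$\phi=x_4^2+x_2x_3+x_1^2x_4$ in the second. Then $K_X=\OOO(-1)$. The origin of
the chart $w=1$ is a point of type \type{(IIA)} with $e=1$. Put $H_0=\{v=0\}$.

In the chart $x_1=1$, eliminate $x_3$ (resp.\ $x_4$) by the first equation. Then
$X$ and $H_0$ are smooth along $C$ except possibly at the point $R$ where $w=0$.
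At $R$ the initial part of the remaining equation is $wx_2+x_4^3+v^j$ (resp.\
$wx_2+x_3^2+v^j$). So $R$ is an \type{A_2} (resp.\ \type{A_1}) point of $H_0$.
On $X$ it is smooth for $j=1$, and an isolated cDV point for $j=2$.

For $H_0$ the curve $\Xi$ is reduced. It consists of two conics (resp.\ two
lines and a conic). By Lemma \ref{local}, $H_0$ has isolated singularities, so
it is normal. By the same lemma and \eqref{K}, its graph is \eqref{G1} (resp.\
\eqref{G2}). Thus $C\subset H_0$ contracts to an \type{A_1} point $T$.

A birational contraction of normal surfaces with $R^1\OOO=0$ extends to any
one-parameter deformation of its source, and the new target is a flat
deformation of the old one \cite[11.4]{KM}. We obtain a contraction
$f\colon X\to Z$ in which $T$ is a Cartier divisor on $Z$. So $K_Z$ is Cartier,
and $f$ is not flipping. A general $H$ is normal by \ref{conv}, with $g=v$.

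In the first case $\lambda(v)\ne0$, and \ref{e1} gives \eqref{G1}. In the second
case apply Lemma \ref{vanish} to $H_0$, for which $q=1$ and $r=2$. Every $g_4$
vanishes on $\{y_2=y_4=0\}$, so $\lambda$ vanishes on $\mm$, and \ref{e1} gives
\eqref{G2}.
\end{proof}

\section{Case $e=0$}

\begin{de}\label{e0}
By \ref{table}, $n=4$. Since $\tilde C\cdot\Xi_1=1/d$ is not an integer, the
\type{A_3} point of $\tilde C$ is $O$. So $H$ and $X$ are smooth along
$C\setminus\{P\}$.

In each subcase that survives, we single out a component $\Theta$ of $\Xi$ and
find $g\in\mm$ such that
\begin{equation}\label{free}
g_4\ \text{ has no zeros on }\ \Theta^\circ:=\Theta\setminus\{O,Q\}.
\end{equation}
\end{de}

\begin{de}{\bf Subcases $\lambda\ne0$ and $\lambda=\eta=0$.}\label{div}
Here $r=q$. By Lemma \ref{ineq}, $f$ is divisorial and
$K_{\tilde H}\sim4\tilde C$. Let $\Gamma=\Phi^*(D|_H)-\frac14\Xi$. This is the
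curve $\{y_1=0\}$ on $\tilde H$, and it meets the fiber only at $Q$. By
\eqref{K},
\[
\Xi+\Gamma+4\tilde C\ \sim\ K_{\tilde H}+\Xi+\Gamma
\ =\ \Phi^*\bigl((K_X+D)|_H\bigr)\ \sim\ 0 .
\]
So $\Xi+\Gamma+4\tilde C$ is the divisor of a holomorphic function on
$\tilde H$. This function descends to the normal surface $H_Z$, and hence is the
restriction of some $g\in\mm$. By \ref{G}, condition \eqref{free} holds with
$\Theta=\Xi_1$.

If $\lambda=\eta=0$, then also $\lambda(g)=\eta(g)=0$ by generality. So $g_4$
vanishes on $\Xi_1=\{y_2=y_4=0\}$, a contradiction. Hence $\lambda\ne0$, and
$\Xi=2\Xi_1$ with $\Xi_1$ a conic.
\end{de}

\begin{de}{\bf Subcase $\lambda=0\ne\eta$.}\label{con}
Here $\Xi=2\Xi_1+2\Xi_2$ for two lines, and
\[
\Xi_1^2=\Xi_2^2=-\tfrac43,\quad \Xi_1\cdot\Xi_2=\tfrac23,\quad
\tilde C\cdot\Xi_1=\tfrac12,\quad\tilde C\cdot\Xi_2=0,\quad
\tilde C^2=-\tfrac14 .
\]
So $F=8\tilde C+4\Xi_1+2\Xi_2$ has degree $0$ on all three curves, and $f$ is a
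$\QQ$-conic bundle. As $K_{\tilde H}\cdot F=-2$, the divisor $F$ is the fiber of
$\tilde H\to H_Z$. Let $g\in\mm$ restrict to a local parameter on $H_Z$. Then
$G=F-\Xi=8\tilde C+2\Xi_1$, so \eqref{free} holds with $\Theta=\Xi_2$.
\end{de}

\begin{de}{\bf End of the proof of Theorem \ref{tech}.}\label{finish}
In both remaining subcases $\tilde C\cdot\Xi_1=1/2$. By \ref{corr}, the curve
$\hat\Xi_1$ misses $\hat C$ and meets the middle curve over $O$.

The difference $\Xi_i^2-\hat\Xi_i^2$ is a sum of positive contributions, one
from each singular point on $\Xi_i$. The point $Q$ contributes $2/3$, and $O$
contributes $1$ on $\Xi_1$. The totals are
\[
-\tfrac43+4=\tfrac23+1+1\quad\text{in \ref{div}},\qquad
-\tfrac43+3=\tfrac23+1\quad\text{for each line in \ref{con}}.
\]
So in \ref{con} the line $\Xi_1$ carries no singular points other than $O$ and
$Q$. In both subcases the points of $\Theta^\circ$ contribute exactly $1$. Their
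types are found in Computation \ref{comp}.

If $\gamma\neq y_3^2$, they are of type \type{A_1}. Each contributes $1/2$, so
there are two. This gives \eqref{G3} in \ref{div} and \eqref{G4} in \ref{con}.

If $\gamma=y_3^2$, then $\ell(P)=5$ and they are of type \type{A_3}. Each
contributes $3/4$ or $1$. So there is just one, and $\hat\Theta$ meets its
middle curve. This gives \eqref{G5} in \ref{div} and \eqref{G6} in \ref{con}.

Finally, contract $\hat C$ and the three curves over $O$ in \eqref{G3} and
\eqref{G5}. What remains is the diagram \type{D_5} and \type{D_6},
respectively.\qed
\end{de}

\begin{example}\label{exD}
We realize \eqref{G3} and \eqref{G5} by a variant of \cite[8.3.3]{MP16}. Let
$\CC^*$ act on $(x_1,x_2,x_4,w,t,z)$ with weights $(1,1,2,4,-1,0)$. The quotient
of $\{(x_1,x_2,x_4,w)\ne0\}$ is a weighted blowup of $\CC^5$ along the
$z_5$-axis, by
\[
(z_1,\dots,z_5)=(tx_1,\ tx_2,\ t^4w,\ t^2x_4,\ z).
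\]
For $k\in\{1,2\}$, define $X$ in this quotient by
\[
x_2^2+t^2w+2tx_1x_4+x_1^2z+x_4z^k=0,\qquad x_4^2+x_1^3x_2=wz .
\]
The reduced fiber over $0$ is $C=\{t=z=x_2=x_4=0\}\simeq\PP(1,4)$, and
$K_X=\OOO(-1)$ by adjunction. In the chart $x_1=1$, the functions $w,t,x_4$ are
coordinates on $X$ along $C$. So $X$ is smooth there, and a general $H$ is
normal by \ref{conv}, with $g=z_1$. In the chart $w=1$, put $y_3=t+x_1x_4$ and
$y_i=x_i$ for $i\ne3$. We get a point of type \type{(IIA)} with
\[
\alpha=y_2^2+y_3^2+y_1^5y_2+y_4(y_4^2+y_1^3y_2)^k .
\]

Eliminate $z_3$ and put $u=z_4+z_1z_5$. The image of $X$ in $\CC^5$ becomes the
hypersurface
\[
Z=\{u^2+z_5z_2^2+z_1^3z_2+(u-z_1z_5)z_5^{k+1}=0\}.
\]
The map $X\to Z$ contracts the surface $\{t=0\}$ onto the $z_5$-axis and is an
isomorphism elsewhere. So $Z$ is normal and the germ is divisorial. We have
$e=0$, and $\gamma=y_3^2+y_4^3$ for $k=1$, while $\gamma=y_3^2$ for $k=2$.
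Theorem \ref{tech} gives \eqref{G3} and \eqref{G5}, respectively.

For $k=2$ the type of $H_Z$ can also be read off directly. Cut $Z$ by a general
hyperplane $z_5=cz_1+c'z_2+c''u$, and give $z_1,z_2,u$ the weights $2,4,5$. The
initial part of the equation is
\[
u^2+z_1(cz_2^2+z_1^2z_2-c^4z_1^4),
\]
which is a \type{D_6} singularity when $c(1+4c^5)\neq0$.
\end{example}

\begin{example}\label{exC}
We realize \eqref{G4} and \eqref{G6}. For $k\in\{1,2\}$ put
$\psi=x_2^2+u^kx_4$, and define $X\subset\PP\times\CC^2_{u,v}$ by
\begin{align*}
vw&=x_2x_3+x_1^2x_4, & 0&=x_3^2+x_1^5x_2+w\psi,\\
uw&=x_4^2+x_1x_2^3, & ux_1^4&=v^2w-2vx_2x_3-x_2^2\psi .
\end{align*}
The reduced fiber over $u=v=0$ is $C=\{x_2=x_3=x_4=0\}$, and we work near it.
The top row defines a fourfold $V$, on which
\[
x_1^4(x_4^2+x_1x_2^3)=w\,(v^2w-2vx_2x_3-x_2^2\psi).
\]
So the function $u-(x_4^2+x_1x_2^3)/w$ is regular on $V$ near $C$, and $X$ is
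its divisor. Hence $K_X=K_V|_X=\OOO(-1)$.

In the chart $x_1=1$, the functions $w,v,x_3$ are coordinates on $X$ along $C$.
The origin of the chart $w=1$ is a point of type \type{(IIA)} with
\[
\alpha=y_2^2+y_3^2+y_1^5y_2+y_4(y_4^2+y_1y_2^3)^k .
\]
Thus the Stein factorization of $X\to\CC^2$ is a $\QQ$-conic bundle germ. A
general $H$ is normal by \ref{conv}, with $g=v$. Theorem \ref{tech} gives
\eqref{G4} for $k=1$ and \eqref{G6} for $k=2$. This completes the proof of
Theorem \ref{main}.
\end{example}

\section{Appendix: singular points on the double curve}

\begin{computation}\label{comp}
Let $e=0$, and let $\Theta$ be as in \ref{div} or \ref{con}. If
$\gamma\ne y_3^2$, every singular point of $\tilde H$ on $\Theta^\circ$ is of
type \type{A_1}. If $\gamma=y_3^2$, every such point is of type \type{A_3}, and
$\ell(P)=5$.
\end{computation}

\begin{proof}
We work in the chart $y_1=1$. In the plane $\{s=y_2=0\}$, consider the curve
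$\Lambda=\{\gamma=0\}_{\red}$ and the linear system of curves $\{g_4=0\}$,
$g\in\mm$. Neither depends on $\beta$. By \eqref{free}, the system has no base
points on $\Theta^\circ$. So by Bertini's theorem $\Theta^\circ$ meets $\Lambda$
transversally, at smooth points, and away from any finite set fixed in advance.

The form $\beta_4|_{y_2=0}$ defines a smooth curve in this plane. So the second
equation in \eqref{eqs} defines a threefold $Y$ that is smooth along $\Xi$ in
our chart. At a point of $\Theta^\circ$ it has coordinates $s,y_2,\tau$, where
$\tau$ restricts to a coordinate on $\Theta$. The surface $\tilde H\subset Y$ is
given by
\[
y_2^2+s\,\gamma|_\Theta(\tau)\equiv0\pmod{(s^2,\,sy_2)} .
\]
Hence its singular points on $\Theta^\circ$ are the points of $\Lambda$.

Suppose that $\gamma\ne y_3^2$. Then $\gamma$ has no multiple factor, so
$\gamma|_\Theta$ has simple zeros on $\Theta^\circ$. At each of them the
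quadratic part $y_2^2+s(*\,\tau+*\,s+*\,y_2)$ has a nonzero term $s\tau$. It is
therefore nondegenerate, and the point is of type \type{A_1}.

Suppose that $\gamma=y_3^2$, so that $\Lambda$ is the $y_4$-axis. Define
polynomials
\[
a(y_4)=\frac{\partial\alpha_6}{\partial y_2}(1,0,0,y_4),\qquad
b(y_4)=\alpha_{10}(1,0,0,y_4).
\]
Since $\alpha$ vanishes on $C$, we have $b(0)=0$. So at $O$ the first equation
in \eqref{eqs} starts with the quadratic form $y_2^2+a(0)sy_2$. The point $O$ is
of type \type{A_3} on $\tilde H\subset Y$, so this form has rank $2$. Thus
$a(0)\ne0$. It follows that $\ell(P)=5$ and that the polynomial $a^2-4b$ is not
zero.

By the first paragraph, $a^2-4b$ is nonzero at each point $y_4=c$ of
$\Theta^\circ\cap\Lambda$, and we may take $\tau=y_3$ there. Give $s,y_2,y_3$
the weights $2,2,1$. The initial part of the equation of $\tilde H$ is
\[
y_2^2+a(c)\,sy_2+b(c)\,s^2+sy_3^2 .
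\]
Completing the square in $y_2$ and then in $s$ leaves a nonzero multiple of
$y_3^4$. So the point is of type \type{A_3}.
\end{proof}

\begin{thebibliography}{MP16}

\bibitem[Kaw]{Kawamata}
Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities
and its application to degenerations of surfaces}, Ann. of Math. (2)
\textbf{127} (1988), 93--163.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips},
J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[Mor]{Mori}
S.~Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds},
J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP08]{MP08}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.

\bibitem[MP11]{MP11}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type
\type{(IA)}}, Kyoto J. Math. \textbf{51} (2011), 393--438.

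\bibitem[MP16]{MP16}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type
\type{(IIA)}, I}, Izv. Math. \textbf{80} (2016), 884--909. Statements and
numbering are quoted from arXiv:1601.07671.

\bibitem[MP17]{MP17}
S.~Mori and Yu.~Prokhorov, \emph{Threefold extremal contractions of type
\type{(IIA)}, II}, arXiv:1707.05047.

\bibitem[Mrs]{Morrison}
D.~R.~Morrison, \emph{The birational geometry of surfaces with rational double
points}, Math. Ann. \textbf{271} (1985), 415--438.

\bibitem[Rei]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic
geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1,
Amer. Math. Soc., 1987, 345--414.

\end{thebibliography}

\end{document}
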